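\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\usepackage{hyperref}

\title{Hodge integrals and the three-term form\\ of the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ocM}{{\overline{\mathcal M}}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\maketitle

\begin{abstract}
Kazarian deduced from the ELSV formula that the generating function of linear Hodge integrals, written in suitable variables, solves the KP hierarchy. We give a short elementary proof of this theorem. The hierarchy is equivalent to a three-term relation for one function of two auxiliary variables, and the ELSV formula shows that this function is the same for Hodge integrals as for Hurwitz numbers. All the facts about the hierarchy that we need are proved directly, without the boson-fermion correspondence, the Sato Grassmannian or Virasoro operators.
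\end{abstract}

\section{Introduction}

Let $\ocM_{g,n}$ be the moduli space of stable curves of genus~$g$ with $n$ marked points, let $\psi_1,\dots,\psi_n$ be the cotangent line classes on it, and let $\lambda_j$ be the Chern classes of the Hodge bundle. The linear Hodge integrals are the rational numbers
$$\langle\lambda_j\tau_{k_1}\dots\tau_{k_n}\rangle_g
 =\int_{\ocM_{g,n}}\lambda_j\,\psi_1^{k_1}\dots\psi_n^{k_n},$$
which vanish unless $j+\sum k_i=3g-3+n$. Kazarian~\cite{Ka} found variables in which their generating function~$G$ satisfies the Kadomtsev--Petviashvili (KP) hierarchy. His theorem extends the proof of Witten's conjecture given in~\cite{KL}.

The ELSV formula~\cite{ELSV} compares $G$ with the generating function~$H$ of Hurwitz numbers, which solves the hierarchy by a theorem of Okounkov~\cite{Ok}. To pass from $H$ to~$G$ one subtracts terms of degrees one and two and makes a linear change of variables. The main problem is to show that the hierarchy survives this passage.

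Several solutions of this problem are known. Kazarian includes the passage in a flow generated by Virasoro operators, which lie in the symmetry algebra $\widehat{\mathfrak{gl}}(\infty)$ of the hierarchy. Kramer~\cite{Kr} extends this method to other Hurwitz problems. Mironov and Morozov~\cite{MM} appeal to the theory of equivalent hierarchies in the form of~\cite{KMMM}, where a tau-function is written through a basis of its point in the Sato Grassmannian and the quadratic term comes from a ratio of Vandermonde determinants. In~\cite{ABDKS} the hierarchy is characterized by determinantal formulas for all $n$-point functions, and the Baker--Akhiezer kernel entering them is shown to be independent of the local coordinate. A different route starts from the Witten--Kontsevich theorem and Mumford's formula, see~\cite{LW}, \cite{Al}.

Our argument is closest to those of~\cite{MM} and~\cite{ABDKS}, and it takes from the latter the idea of writing the hierarchy so that the coordinate plays no role. The simplification is that one relation with three terms is enough for this. To a series~$F$ we attach a function $E_F(a,b)$, built from the second difference of~$F$. The Hirota--Miwa form of the hierarchy reads $E_F(a,b)+E_F(b,c)+E_F(c,a)=0$. We observe that $E_G$ and $E_H$ are \emph{the same function}, up to a constant factor and the choice of coordinates. So there is no flow to integrate, and no operator, basis or $n$-point function to transform. We have not seen this observation used before.

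Granted Okounkov's theorem and the Hirota--Miwa form of the hierarchy, the whole proof is the computation of Section~\ref{secELSV}. These two known results are proved in Sections~\ref{secKP} and~\ref{secCJ}, so that no theorem on integrable systems is assumed. We quote only the ELSV formula, Hurwitz's formula in genus zero and the cut-and-join equation, all of which are also inputs of~\cite{Ka}.

\section{Main results}

For a variable $a$ write $[a]=(a,a^2,a^3,\dots)$. A linear form in the variables $q=(q_1,q_2,\dots)$ is determined by its value at $q=[z]$. Define linear forms $T_0,T_1,\dots$, depending on a parameter~$u$, by
$$T_k([z])=D^kz,\qquad D=(u+z)^2z\pd{}{z}.$$
Thus $T_0=q_1$ and $T_1=u^2q_1+2uq_2+q_3$. Kazarian's series is $G=\sum G_{g,n}$, where the sum is over $g\ge0$, $n\ge1$ with $2g-2+n>0$, and
$$G_{g,n}=\frac1{n!}\sum_{j,k_1,\dots,k_n}(-1)^ju^{2j}
 \langle\lambda_j\tau_{k_1}\dots\tau_{k_n}\rangle_g\,T_{k_1}\dots T_{k_n}.$$
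With $\deg u=1$ and $\deg q_k=k$, the polynomial $G_{g,n}$ is homogeneous of degree $6g-6+3n$. Hence $G$ is a well-defined element of $\Q[[u,q_1,q_2,\dots]]$.

\begin{theorem}{\rm(\cite[Theorem~2.1]{Ka})}\label{main}
As a function of $q_1,q_2,\dots$, the series~$G$ satisfies all equations of the KP hierarchy, identically in~$u$.
\end{theorem}

At $u=0$ the classes $\lambda_j$ with $j>0$ drop out and $T_k=(2k-1)!!\,q_{2k+1}$. The series then involves only odd variables, so it solves the KdV hierarchy. This is the Witten--Kontsevich theorem~\cite{W},~\cite{Ko}.

The proof of Theorem~\ref{main} rests on three statements. Let $F(q)$ be a power series without constant term over a commutative $\Q$-algebra. Put $\Delta_aF=F(q+[a])-F(q)$ and
$$E_F(a,b)=\Bigl(\frac1a-\frac1b\Bigr)\exp\bigl(\Delta_a\Delta_bF\bigr).$$
This expression also depends on~$q$.

\begin{theorem}{\rm(cf.~\cite{Mi,TT,Sh})}\label{crit}
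The series $F$ solves the KP hierarchy if and only if
\begin{equation}\label{three}
E_F(a,b)+E_F(b,c)+E_F(c,a)=0.
\end{equation}
\end{theorem}

Let $H(\beta;p_1,p_2,\dots)$ be the generating function of Hurwitz numbers, whose definition is recalled in the next section.

\begin{theorem}{\rm(cf.~\cite{Ok})}\label{hur}
The series $H$ satisfies~\eqref{three} with respect to the variables~$p$.
\end{theorem}

To compare $H$ with~$G$, we work over the field $\Q((u))$ and set
\begin{equation}\label{zx}
\beta=u^3,\qquad z(x)=\sum_{\mu\ge1}\frac{\mu^\mu}{\mu!}\,u^{3\mu+1}x^\mu=u^4x+\dots.
\end{equation}
Let $q=q(p)$ be the linear change that takes $[x]$ to $[z(x)]$. In other words, $q_k$ is obtained from the series $z(x)^k$ by writing $p_\mu$ for each~$x^\mu$. Up to a rescaling, this is the change of variables of~\cite{Ka}. It is invertible because $z(x)$ is invertible under composition.

\begin{theorem}\label{same}
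For $q=q(p)$, $z_1=z(x_1)$ and $z_2=z(x_2)$ one has
$$E_H(x_1,x_2)=u^4\,E_G(z_1,z_2).$$
\end{theorem}

\emph{Proof of Theorem~\ref{main}}. By Theorems~\ref{hur} and~\ref{same}, the sum
$$E_G(z_1,z_2)+E_G(z_2,z_3)+E_G(z_3,z_1)$$
vanishes after the substitution $q=q(p)$, $z_i=z(x_i)$. The substitution is invertible, so the sum itself is zero. Its coefficients lie in the subring $\Q[[u]]$ of $\Q((u))$, and it remains to apply Theorem~\ref{crit} over this subring.\eop

\begin{remark}
The general invariance statement \cite[Theorem~2.5]{Ka} follows in the same way. Let $z(x)=\gamma x+\dots$ be any invertible change of coordinate. The power series
$$\log\Bigl(\gamma\,\frac{z(x_1)^{-1}-z(x_2)^{-1}}{x_1^{-1}-x_2^{-1}}\Bigr)$$
is symmetric and vanishes at $x_2=0$. It is therefore equal to $\Delta_{x_1}\Delta_{x_2}Q$ for a unique quadratic form~$Q(p)$. If $\Phi(p)=\Psi(q(p))+Q(p)$, then $E_\Phi(x_1,x_2)=\gamma E_\Psi(z_1,z_2)$. Thus $\Phi$ solves the hierarchy if and only if $\Psi$ does.
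\end{remark}

\section{The ELSV formula}\label{secELSV}

Here we prove Theorem~\ref{same}.

The Hurwitz number $h_{g;\mu_1,\dots,\mu_n}$ counts connected genus~$g$ coverings of the Riemann sphere with $n$ numbered poles of orders $\mu_1,\dots,\mu_n$, simple branching over
$$m=2g-2+n+\sum\mu_i$$
given finite points, and no other branching. Each covering has weight $1/|{\rm Aut}|$. We set $H=\sum_{g\ge0,\,n\ge1}H_{g,n}$, where
$$H_{g,n}=\frac1{n!}\sum_{\mu_1,\dots,\mu_n\ge1}
 h_{g;\mu_1,\dots,\mu_n}\frac{\beta^m}{m!}\,p_{\mu_1}\dots p_{\mu_n}.$$
For $2g-2+n>0$ the ELSV formula~\cite{ELSV} states that
\begin{equation}\label{elsv}
\frac{h_{g;\mu_1,\dots,\mu_n}}{m!}
 =\sum_{j,k_1,\dots,k_n}(-1)^j\langle\lambda_j\tau_{k_1}\dots\tau_{k_n}\rangle_g
 \prod_{i=1}^n\frac{\mu_i^{\mu_i+k_i}}{\mu_i!}.
\end{equation}
Two summands of $H$ are not covered by it. About $H_{0,1}$ we only need to know that it is linear in~$p$. The other one is given by Hurwitz's genus zero formula, see~\cite{GJ}:
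\begin{equation}\label{H02}
H_{0,2}=\frac12\sum_{\mu,\nu\ge1}\frac{\mu^\mu}{\mu!}\,\frac{\nu^\nu}{\nu!}\,
 \frac{\beta^{\mu+\nu}}{\mu+\nu}\,p_\mu p_\nu.
\end{equation}

The first lemma is the rewriting of~\eqref{elsv} found in \cite[Section~3]{Ka}.

\begin{lemma}\label{stable}
Under the change~\eqref{zx} one has $D=u^2x\pd{}{x}$ and
$$H=H_{0,1}+H_{0,2}+G(q(p)).$$
\end{lemma}

\emph{Proof}. Starting from the coordinate~$z$, put $y=z/(u+z)$ and $x=u^{-3}ye^{-y}$. Then
$$\frac{dx}x=\frac{1-y}y\,dy=\frac{u\,dy}z=\frac{u^2\,dz}{z(u+z)^2},$$
so $D=u^2x\pd{}{x}$. The coefficient of $x^\mu$ in the expansion of~$z$ is
$$\Res x^{-\mu}z\,\frac{dx}x=u^{3\mu+1}\Res y^{-\mu}e^{\mu y}\,dy
 =u^{3\mu+1}\frac{\mu^\mu}{\mu!},$$
so $x$ is the coordinate of~\eqref{zx}. Applying $D^k$ to $z(x)$, we find
$$T_k(q(p))=\sum_{\mu\ge1}\frac{\mu^{\mu+k}}{\mu!}\,u^{3\mu+2k+1}p_\mu.$$
Substitute this into $G_{g,n}$. Since $j+\sum k_i=3g-3+n$, the monomial $p_{\mu_1}\dots p_{\mu_n}$ comes with $u$ to the power $2j+\sum(3\mu_i+2k_i+1)=3m$, that is, with~$\beta^m$. Formula~\eqref{elsv} now says that $G_{g,n}(q(p))=H_{g,n}$.\eop

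The second difference of the quadratic form~\eqref{H02} does not depend on~$p$:
$$S(x_1,x_2):=\Delta_{x_1}\Delta_{x_2}H_{0,2}
 =\sum_{\mu,\nu\ge1}\frac{\mu^\mu}{\mu!}\,\frac{\nu^\nu}{\nu!}\,
 \frac{u^{3\mu+3\nu}}{\mu+\nu}\,x_1^\mu x_2^\nu.$$
This series has a well-known closed form, see for example~\cite{GJV},~\cite{BDKS}.

\begin{lemma}\label{unstable}
For $z_i=z(x_i)$ one has
$$\Bigl(\frac1{x_1}-\frac1{x_2}\Bigr)e^{S(x_1,x_2)}=u^4\Bigl(\frac1{z_1}-\frac1{z_2}\Bigr).$$
\end{lemma}

\emph{Proof}. The ratio
$$\rho=u^4\,\frac{z_1^{-1}-z_2^{-1}}{x_1^{-1}-x_2^{-1}}
 =u^4\,\frac{z_1-z_2}{x_1-x_2}\cdot\frac{x_1x_2}{z_1z_2}$$
is a power series in $x_1,x_2$ with constant term~$1$. Let $D_i$ denote $D$ acting on the $i$th variable. From $Dx^{-1}=-u^2x^{-1}$ and $Dz^{-1}=-u^2z^{-1}-2u-z$ we get
$$(D_1+D_2)\log\rho=-\frac{z_1-z_2}{z_1^{-1}-z_2^{-1}}=z_1z_2.$$
On the other hand, $D_1+D_2$ multiplies $x_1^\mu x_2^\nu$ by $u^2(\mu+\nu)$. Hence $(D_1+D_2)S=z_1z_2$ as well, and $D_1+D_2$ is injective on power series without constant term. Therefore $S=\log\rho$.\eop

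\emph{Proof of Theorem~\ref{same}}. By linearity, $q(p+[x])=q(p)+[z(x)]$. The second difference of the linear form $H_{0,1}$ is zero, so Lemma~\ref{stable} gives
$$\Delta_{x_1}\Delta_{x_2}H=S(x_1,x_2)+\Delta_{z_1}\Delta_{z_2}G.$$
Exponentiate, multiply by $x_1^{-1}-x_2^{-1}$ and apply Lemma~\ref{unstable}.\eop

\section{KP hierarchy}\label{secKP}

We now recall the definition of the hierarchy and prove Theorem~\ref{crit}. The three-term equation was derived from the hierarchy by Miwa~\cite{Mi}. For the converse see Takasaki and Takebe~\cite{TT} and Shigyo~\cite{Sh}.

Put $\tau=e^F$ and $\xi(q)=\sum_{k\ge1}q_kw^{-k}/k$. For two sets of variables $q,q'$ let
$$R(q,q')=\Res_{w=0}\;e^{\xi(q-q')}\,\tau(q-[w])\,\tau(q'+[w])\,\frac{dw}{w^2}.$$
Here and below the integrand is expanded as a power series in all variables other than~$w$, whose coefficients are Laurent series in~$w$. The \emph{KP hierarchy} is the system of equations $R(q,q')=0$. This is the usual bilinear identity~\cite{MJD}, with times $t_k=q_k/k$ and spectral parameter~$1/w$. With our rule of expansion,
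\begin{equation}\label{cauchy}
e^{\xi([a])}=\frac w{w-a},\qquad \Res_{w=0}\frac{f(w)\,dw}{w-a}=f(a)
\end{equation}
for every power series~$f$.

\begin{lemma}\label{dense}
A power series $f(p_1,p_2,\dots)$ over a commutative $\Q$-algebra is zero if it vanishes at $p=[x_1]+\dots+[x_N]$ for every $N\ge1$, where the $x_i$ are independent variables.
\end{lemma}

\emph{Proof}. The substitution preserves degrees if $\deg p_k=k$ and $\deg x_i=1$. The part of~$f$ of degree at most~$N$ involves only $p_1,\dots,p_N$, and the first $N$ power sums of $N$ variables are algebraically independent.\eop

\emph{Proof of Theorem~\ref{crit}}. Multiplied by $abc\,\tau(q+[a])\tau(q+[b])\tau(q+[c])/\tau(q)$, equation~\eqref{three} becomes the Hirota--Miwa equation
\begin{equation}\label{HM}
\sum_{\rm cyc}c\,(b-a)\,\tau(q+[a]+[b])\,\tau(q+[c])=0,
\end{equation}
where the sum is over the three cyclic permutations of $a,b,c$. By~\eqref{cauchy} and the partial fraction expansion
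$$\frac{(a-b)(b-c)(c-a)\,w}{(w-a)(w-b)(w-c)}=\sum_{\rm cyc}\frac{c\,(b-a)}{w-c},$$
the left side of~\eqref{HM} equals $(a-b)(b-c)(c-a)\,R(q+[a]+[b]+[c],q)$. So the hierarchy implies~\eqref{three}.

Conversely, assume~\eqref{HM}. Put $c=w$ in it, replace $q$ by $q-[w]$, multiply by
$$e^{\xi(q+[a]+[b]-q')}\,\tau(q'+[w])\,\frac{dw}{w^3}$$
and take the residue. Since $(w-a)e^{\xi([a])}=(w-b)e^{\xi([b])}=w$, the result is
\begin{multline}\label{rec}
(b-a)\,\tau(q)\,R(q+[a]+[b],q')\\
 =b\,\tau(q+[a])\,R(q+[b],q')-a\,\tau(q+[b])\,R(q+[a],q').
\end{multline}
We claim that $R(q'+[x_1]+\dots+[x_N],q')=0$ for all $N\ge1$. For $N=1$, let $f(w)=\tau(q'+[x_1]-[w])\,\tau(q'+[w])$. Then $f(x_1)=f(0)$, and so
$$R(q'+[x_1],q')=\Res_{w=0}\frac{f(w)\,dw}{w(w-x_1)}=\frac{f(x_1)-f(0)}{x_1}=0.$$
For $N\ge2$, use~\eqref{rec} with $a=x_1$, $b=x_2$ and $q=q'+[x_3]+\dots+[x_N]$. The right side vanishes by induction, and $(b-a)\tau(q)$ is not a zero divisor. This proves the claim. Lemma~\ref{dense}, applied to $R(q'+p,q')$ as a series in~$p$, gives $R=0$.\eop

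\begin{example}
The coefficient of $a^2b$ in~\eqref{three} is the KP equation
$$F_{3,1}-F_{2,2}-\tfrac12F_{1,1}^2-\tfrac1{12}F_{1,1,1,1}=0,$$
where an index $k$ stands for $\partial/\partial q_k$. Thus our normalization agrees with that of~\cite{Ka}.
\end{example}

\section{Cut-and-join and the three-term equation}\label{secCJ}

It remains to prove Theorem~\ref{hur}. Multiplying a permutation by a transposition either cuts one cycle or joins two. For Hurwitz numbers this gives the cut-and-join equation~\cite{GJ},~\cite{GJV}:
\begin{equation}\label{caj}
\pd{e^H}{\beta}=Me^H,\qquad H|_{\beta=0}=p_1,
\end{equation}
where
$$M=\frac12\sum_{k,l\ge1}\Bigl((k+l)\,p_kp_l\pd{}{p_{k+l}}
 +kl\,p_{k+l}\frac{\partial^2}{\partial p_k\partial p_l}\Bigr).$$
We solve it at $p=[x_1]+\dots+[x_N]$ by separation of variables. The computation is the classical one which shows that Schur polynomials are eigenfunctions of~$M$. An expression for $e^H$ at these points, obtained from characters, appears in~\cite{BEMS}. Put
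$$V(x_1,\dots,x_N)=\det\bigl(x_j^{1-i}\bigr)_{i,j=1}^N
 =\prod_{i<j}\Bigl(\frac1{x_j}-\frac1{x_i}\Bigr).$$

\begin{lemma}\label{det}
Let $f_i(x)=\sum_{k\ge0}e^{\beta k(k+1-2i)/2}\,x^{k+1-i}/k!$. Then for every~$N$
$$V(x_1,\dots,x_N)\,e^{H(\beta;[x_1]+\dots+[x_N])}=\det\bigl(f_i(x_j)\bigr)_{i,j=1}^N.$$
\end{lemma}

\emph{Proof}. Let $L=\frac12\sum_ix_i^2\,\partial^2/\partial x_i^2$. The determinant form of~$V$ shows that $LV=\kappa V$, where $\kappa=\sum_{i=1}^N\binom i2$. For $p_k=\sum_ix_i^k$, the product form gives
$$\sum_ix_i^{k+1}\pd{\log V}{x_i}
 =\sum_{i<j}\frac{x_i^kx_j-x_ix_j^k}{x_i-x_j}
 =\frac12\sum_{l=1}^{k-1}(p_lp_{k-l}-p_k).$$
So for any series $Z(p)$ the Leibniz and chain rules yield
\begin{align*}
V^{-1}(L-\kappa)(VZ)
 &=\frac12\sum_{k,l}kl\,p_{k+l}\frac{\partial^2Z}{\partial p_k\partial p_l}
  +\frac12\sum_kk(k-1)\,p_k\pd{Z}{p_k}\\
 &\qquad+\frac12\sum_kk\sum_{l=1}^{k-1}(p_lp_{k-l}-p_k)\pd{Z}{p_k}\;=\;MZ.
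\end{align*}
By~\eqref{caj}, the function $A=Ve^H$ therefore satisfies
$$\pd{A}{\beta}=(L-\kappa)A,\qquad A|_{\beta=0}=\det\bigl(x_j^{1-i}e^{x_j}\bigr).$$
These conditions determine a power series in~$\beta$ uniquely. They also hold for $\det(f_i(x_j))$, because
$$\pd{f_i}{\beta}=\frac12x^2\frac{\partial^2f_i}{\partial x^2}-\binom i2f_i,
 \qquad f_i|_{\beta=0}=x^{1-i}e^x.$$
Hence the two functions coincide.\eop

\emph{Proof of Theorem~\ref{hur}}. We use the standard passage from determinants to bilinear equations, cf.~\cite[Section~2.4]{KMMMZ}. Write $X=(x_1,\dots,x_N)$ and denote the determinant of Lemma~\ref{det} by $A(X)$. Let $B(X,a)$ be the determinant $A(X,a)$ of order $N+1$ with $f_{N+1}$ replaced by~$f_{N+2}$. The Desnanot--Jacobi identity for the last two rows and columns of $A(X,a,b)$ reads
$$A(X)\,A(X,a,b)=A(X,a)\,B(X,b)-A(X,b)\,B(X,a).$$
We also have $V(X)V(X,a,b)=(b^{-1}-a^{-1})\,V(X,a)V(X,b)$. Hence, at the point $p=[x_1]+\dots+[x_N]$, Lemma~\ref{det} gives
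$$E_H(a,b)=-\frac{A(X)\,A(X,a,b)}{A(X,a)\,A(X,b)}
 =\frac{B(X,a)}{A(X,a)}-\frac{B(X,b)}{A(X,b)}$$
in the field of fractions of $\Q[[\beta,X,a,b]]$. The cyclic sum of such differences is zero. Thus~\eqref{three} holds for~$H$ at $p=[x_1]+\dots+[x_N]$ for every~$N$, and by Lemma~\ref{dense} it holds identically. This proves Theorem~\ref{hur}, and with it Theorem~\ref{main}.\eop

\end{document}
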